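\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}

\title{Local wall-crossing for coupled constant scalar curvature K\"ahler metrics}
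\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datar and Pingali showed that small K-polystable polarized deformations of a coupled cscK manifold admit coupled cscK metrics. We let the complex structure and all the K\"ahler classes vary together. In a full neighbourhood of any solution, we prove that existence is equivalent to K-polystability. Both are equivalent to polystability of the Kuranishi parameter, in the sense of King, for a character which is an explicit rational function of the classes. No integrality, vanishing or unobstructedness is assumed. For a single class, this removes the cohomological hypotheses from a theorem of Sektnan and Tipler. We also show that the unstable perturbations degenerate to coupled extremal metrics.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide exactly which small perturbations of a coupled cscK manifold are again coupled cscK. Let $M$ be a compact connected manifold of real dimension $2n$. A \emph{K\"ahler tuple} $(X,\alpha,t)$ consists of a complex manifold $X=(M,J)$, K\"ahler classes $\alpha=(\alpha_0,\dots,\alpha_m)$ on $X$, and coupling constants $t\in[0,\infty)^m$. Put $V_i=\int_M\alpha_i^n$. K\"ahler metrics $\omega_i\in\alpha_i$ are called \emph{coupled cscK} if
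\begin{gather}
\frac{\omega_0^n}{V_0}=\cdots=\frac{\omega_m^n}{V_m},\label{vol}\\
S^c:=S_{\omega_0}-\sum_{i=1}^m t_i\,\tr_{\omega_0}\omega_i=\hat S,\label{scal}
\end{gather}
where $\hat S$ is the mean of $S^c$, a cohomological constant. For $t_i=1$ this is the system of Datar and Pingali \cite{DP}, which generalises the coupled K\"ahler-Einstein equations of \cite{HWN}. For $m=0$ it is the cscK equation. A positive $t_i$ can be absorbed in $\alpha_i$, but we wish to allow $t_i=0$ as well.

Datar and Pingali interpreted the system as a moment map equation. They deduced that if $\alpha_i=2\pi c_1(L_i)$ and a solution exists, then every sufficiently small K-polystable deformation of $(X,(L_i))$ has a solution, and they expected the converse to hold. In their theorem the classes are integral and stay fixed.

To state our result, suppose that $(X,\alpha^\circ,t^\circ)$ admits coupled cscK metrics $\omega_i^\circ$. Let $K$ be the connected group of holomorphic Hamiltonian isometries of $\omega_0^\circ$, with Lie algebra $\fk$. Its complexification $G$ acts linearly on $E=H^1(X,T_X)$. Kuranishi's family assigns to each small $b\in E$ an almost complex structure $J_b$, and we write $X_b=(M,J_b)$ when it is integrable.

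Since the action of $K$ is Hamiltonian, the map $H^2_K(M,\RR)\to H^2(M,\RR)$ is onto \cite[Proposition 5.8]{Kir}. So each class $a$ with $a^n\neq0$ has a unique equivariant lift $\hat a$ with $\int_M\hat a^{n+1}=0$. Let $\hat c$ be $2\pi$ times the equivariant first Chern class of $X$, and define
\begin{equation}\label{theta}
\theta_{\alpha,t}=\frac1{V_0}\int_M\Big(\hat c-\sum_{i=1}^mt_i\hat\alpha_i\Big)\hat\alpha_0^n\ \in(\fk^*)^K.
\end{equation}
This is a rational function of $(\alpha,t)$, and it makes sense whatever the Hodge type of the $\alpha_i$. An element $\theta\in(\fk^*)^K$ assigns a real number $\theta(\lambda)$, invariant under conjugation, to each one-parameter subgroup $\lambda:\CC^*\to G$. Following King \cite{King}, we call $b\in E$ \emph{$\theta$-semistable} if $\theta(\lambda)\geq0$ whenever $\lim_{z\to0}\lambda(z)b$ exists. We call it \emph{$\theta$-polystable} if, moreover, equality occurs only when the limit lies in $Gb$.

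Below, K-polystability is tested only on test configurations with smooth central fibre (Definition \ref{def:tc}), so it is a weaker hypothesis than the one in \cite{DP}.

\begin{thm}\label{main}
Suppose that $(X,\alpha^\circ,t^\circ)$ admits coupled cscK metrics. There are neighbourhoods $B_0$ of $0$ in $E$ and $U$ of $(\alpha^\circ,t^\circ)$ in $H^2(M,\RR)^{m+1}\times[0,\infty)^m$ with the following property. Let $b\in B_0$ and $(\alpha,t)\in U$, with $J_b$ integrable and each $\alpha_i$ of type $(1,1)$ on $X_b$. Then the $\alpha_i$ are K\"ahler on $X_b$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $(X_b,\alpha,t)$ admits coupled cscK metrics.
\item[(ii)] $(X_b,\alpha,t)$ is K-polystable.
\item[(iii)] $b$ is $\theta_{\alpha,t}$-polystable.
\end{enumerate}
In particular, (i) and (ii) are equivalent for every K\"ahler tuple close to $(J,\alpha^\circ,t^\circ)$, the complex structures being given the $C^\infty$ topology.
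\end{thm}

We do not require $\alpha_i$ to have type $(1,1)$ on $X$, nor $\alpha^\circ_i$ to have type $(1,1)$ on $X_b$. The Kuranishi space may be singular.

The remaining perturbations can also be described. For metrics satisfying \eqref{vol}, let $\sC(\omega)$ be the $L^2$ norm of $S^c-\hat S$ for the measure $\omega_0^n/V_0$. Call them \emph{coupled extremal} if $S^c$ is the Hamiltonian of a holomorphic vector field. The invariant $\DF$ and the norm $\|\cdot\|$ below are defined in Section \ref{sec:fut}.

\begin{thm}\label{unstable}
In the situation of Theorem \ref{main},
$$\inf_\omega\sC(\omega)=\sup_{\sX}\Big(\frac{-\DF(\sX)}{\|\sX\|}\Big)_+=\sup_\lambda\Big(\frac{-\theta_{\alpha,t}(\lambda)}{\|\lambda\|}\Big)_+ .$$
Here $\omega$ runs over the metrics on $(X_b,\alpha)$ satisfying \eqref{vol}, $\sX$ over the smooth test configurations of non-zero norm, and $\lambda$ over the non-trivial one-parameter subgroups for which $\lim_{z\to0}\lambda(z)b$ exists. An empty supremum is zero. For some $b_1\in\overline{Gb}$, the tuple $(X_{b_1},\alpha,t)$ has coupled extremal metrics on which $\sC$ takes this value. In particular, $(X_b,\alpha,t)$ is K-semistable if and only if $b$ is $\theta_{\alpha,t}$-semistable, and then $(X_{b_1},\alpha,t)$ is coupled cscK.
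\end{thm}

The first corollary below gives a finite system of walls. The second replaces the exact solution by an approximate one. It depends on the classes being free to vary in Theorem \ref{main}.

\begin{cor}\label{walls}
There are finitely many rational functions of $(\alpha,t)$, independent of $b$, such that condition (i) of Theorem \ref{main} depends only on $b$ and on their signs in $\{-,0,+\}$.
\end{cor}

\begin{cor}\label{almost}
Given $n,m$ and $\Lambda>0$, there is $\varepsilon>0$ with the following property. Let $(X,\alpha,t)$ be an $n$-dimensional K\"ahler tuple with $t_i\leq\Lambda$ and $V_0\geq\Lambda^{-1}$. Suppose that it has metrics satisfying \eqref{vol} and
$$|\mathrm{Rm}(\omega_0)|\leq\Lambda,\quad \mathrm{diam}(\omega_0)\leq\Lambda,\quad \Lambda^{-1}\omega_0\leq\omega_i\leq\Lambda\omega_0,\quad \sC(\omega)\leq\varepsilon.$$
Then it admits coupled cscK metrics if and only if it is K-polystable.
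\end{cor}

\begin{rem}
By Yau's theorem \cite{Yau}, a cscK metric in $\alpha_0$ gives a solution with $t=0$ for arbitrary K\"ahler classes $\alpha_1,\dots,\alpha_m$. So Theorem \ref{main} also settles the weakly coupled problem near every cscK manifold. For instance, when $\epsilon>0$ is small, the equations of \cite{DP} are solvable in $(\alpha_0,\epsilon\alpha_1,\dots,\epsilon\alpha_m)$ exactly when the coupled Futaki invariant vanishes.
\end{rem}

The closest earlier result is due to Sektnan and Tipler \cite{ST}, and concerns $m=0$. They prove the equivalence of (i) and (ii) for a small polarized deformation, and for classes on a short segment through $\alpha_0^\circ$, under the hypotheses
$$h^{0,1}(X)=h^{0,2}(X)=0,\qquad H^2(X,T_X)=0.$$
They also reduce stability to the signs of Futaki invariants on $X$, and give examples in which walls occur. Theorem \ref{main} removes all three hypotheses and gives one neighbourhood for all deformations and classes, so it appears to be new even for $m=0$.

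For a fixed class, the cscK case goes back to Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br}; see also \cite{CS,Inoue,Ortu}. Variation of the classes was studied by LeBrun and Simanca \cite{LS}, and by Nakamura \cite{Nak} for coupled K\"ahler-Einstein metrics. The first equality in Theorem \ref{unstable} is a local, coupled form of a conjecture of Donaldson \cite{Do3}. Futaki and Shi \cite{FS1,FS2} recently proved convexity of the coupled K-energy, and its coercivity in the presence of a solution. We use their coercivity theorem for the implication (i)$\Rightarrow$(ii), and for nothing else.

Our results are local, and we make no claim far from a solution. For $m=0$, the global existence theorems \cite{BJ,DZ,Tr} assume stronger forms of stability, and J.~Liu has proposed a K-polystable fivefold with no cscK metric (see the discussion in \cite{TZ}). One should therefore not expect (ii)$\Rightarrow$(i) to hold globally.

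The paper is arranged as follows. Section \ref{sec:moment} sets up a moment map for real classes and the linear theory at a solution. Section \ref{sec:fut} treats the Futaki invariant and the necessity of K-polystability. The results above are proved in Section \ref{sec:pert}, using a finite-dimensional statement from the appendix.

\section{A moment map for real classes}\label{sec:moment}

We write $d^cf=-df\circ J$ and $\tr_\omega\beta=n\beta\wedge\omega^{n-1}/\omega^n$. The Hamiltonian field $\Xi_if$ of $f$ with respect to $\omega_i$ is defined by $\iota_{\Xi_if}\omega_i=-df$. In the K\"ahler case, with $g_i=\omega_i(\cdot,J\cdot)$, we have $\Xi_if=J\nabla_if$ and $\Lie_{\nabla_if}\omega_i=dd^cf$. The Laplacian of $g_i$ is $\Delta_i=\tr_{\omega_i}dd^c$. If $J$ is integrable then $\Lie_{JY}J=J\Lie_YJ$ for all vector fields $Y$.

Fix a symplectic form $\omega_0$ and put $dv=\omega_0^n/V_0$. Let $\mathcal J$ be the space of compatible almost complex structures. On $\mathcal J$ we take $S_{\omega_0}$ to be the Hermitian scalar curvature $\tr_{\omega_0}\rho$, where $\rho\in2\pi c_1$ is the Chern-Ricci form. For $i\geq1$, let $\alpha_i$ be a class such that multiplication by $\alpha_i^{n-1}$ is an isomorphism $H^1(M)\to H^{2n-1}(M)$. This holds for K\"ahler classes and for all classes near them. Set
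$$\mathcal S_i=\{\omega_i\in\alpha_i~|~\omega_i^n=V_i\,dv\},\qquad\sN=\mathcal J\times\mathcal S_1\times\cdots\times\mathcal S_m.$$

A tangent vector to $\sN$ has the form $(A,(\Lie_{Y_i}\omega_i)_i)$ with each $Y_i$ divergence free. We record it as a pair $(A,Y)$. Call $Y_i$ \emph{exact} if $\iota_{Y_i}dv$ is exact. Since $\iota_{Y_i}\omega_i^n=n\,\iota_{Y_i}\omega_i\wedge\omega_i^{n-1}$, the hypothesis on $\alpha_i$ shows that $Y_i$ can be chosen exact, and is then unique up to an $\omega_i$-Hamiltonian field. For any two pairs put
$$\Omega\big((A,Y),(A',Y')\big)=\frac14\int_M\tr(JAA')\,dv+\sum_{i=1}^mt_i\int_M\omega_i(Y_i,Y_i')\,dv.$$

The following is a variant of \cite[Theorem 1]{DP} which needs neither line bundles nor integrability. It rests on ideas of Donaldson \cite{Do1,Do2}. A moment map for real classes, on a space of maps, was given by Lee \cite{Lee}.

\begin{prop}\label{moment}
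Evaluated on exact representatives, $\Omega$ is a closed $2$-form on $\sN$, non-degenerate if all $t_i>0$. For any tangent vector $(A,Y)$, exact or not, and any functions $f=(f_0,\dots,f_m)$, we have
\begin{equation}\label{mm}
\int_Mf_0\,\delta S^c\,dv=-\Omega\big(\bP f,(A,Y)\big),\qquad\bP f:=\big(\Lie_{\Xi_0f_0}J,\ (\Xi_0f_0-\Xi_if_i)_i\big).
\end{equation}
In particular $S^c$ is a moment map for the Hamiltonian group of $\omega_0$.
\end{prop}

\begin{proof}
If $Y_i$ is divergence free, then $\int\omega_i(\Xi_if_i,Y_i)\,dv=-\int Y_i(f_i)\,dv=0$. So $\Omega$ is well defined, and in \eqref{mm} we may take $f_i=0$ for $i\geq1$.

The form on $\mathcal J$ is symplectic, and the theorem of Fujiki and Donaldson \cite{Fuj,Do1} states that
$$\int f_0\,\delta S_{\omega_0}\,dv=-\frac14\int\tr\big(J(\Lie_{\Xi_0f_0}J)A\big)\,dv.$$
For a $1$-form $a$ we have $n\,df_0\wedge a\wedge\omega_0^{n-1}=a(\Xi_0f_0)\,\omega_0^n$. Taking $a=\iota_{Y_i}\omega_i$ and integrating by parts gives
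$$\int f_0\,\tr_{\omega_0}(\Lie_{Y_i}\omega_i)\,dv=\int\omega_i(\Xi_0f_0,Y_i)\,dv.$$
This proves \eqref{mm}.

Fixed exact fields $Y,Y',Y''$ induce vector fields on $\mathcal S_i$. By Cartan's formula and integration by parts, the value of $d\Omega$ on them is a multiple of
$$\sum_{\rm cyclic}\int\omega_i([Y,Y'],Y'')\,dv=-\int d\omega_i(Y,Y',Y'')\,dv=0.$$
Finally, if $\int\omega_i(Y,Y')\,dv=0$ for all exact $Y'$, then $\iota_Y\omega_i$ is closed and $\Lie_Y\omega_i=0$.
\end{proof}

For the rest of this section, $(J,\omega_0,\dots,\omega_m)$ is a coupled cscK tuple. Let $\mathbb H$ be the real Hilbert space of $L^2$ pairs $(A,Y)$ with $AJ=-JA$, and with squared norm
$$\frac14\int|A|^2dv+\sum t_i\int|Y_i|^2_{g_i}dv.$$
Components with $t_i=0$ are discarded. The map $\bI(A,Y)=(JA,JY)$ is an orthogonal complex structure, and $\langle\bI\,\cdot,\cdot\rangle$ extends $\Omega$. The variation of $S^c$ along $\bP f'$ is $(\Xi_0f_0')(S^c)=0$, so \eqref{mm} gives
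\begin{equation}\label{iso}
\Omega(\bP f,\bP f')=0.
\end{equation}

Let $\hat K$ be the identity component of the group of holomorphic isometries of $\omega_0$, with Lie algebra $\hat\fk$. It preserves every $\omega_i$, by uniqueness in the Calabi conjecture. The subgroup $K$ is closed, being the identity component of the kernel of the action on the Albanese torus. Let $\fh$ be the algebra of real holomorphic vector fields, and put $\fa=\hat\fk\cap J\hat\fk$. Let $\sV$ be the space of $\omega_0$-Hamiltonians of elements of $\fk$, constants included.

Given a function $\varphi_0$, solve $\Delta_i\varphi_i=\Delta_0\varphi_0$ for $i\geq1$. This is the linearisation of \eqref{vol}. Define $\mathbb L\varphi_0=-\delta S^c$ for the variation $\delta\omega_i=dd^c\varphi_i$. The decomposition in part (b) below is also proved in \cite[Proposition 3]{FS2}.

\begin{prop}\label{linear}
\begin{enumerate}
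\item[(a)] For $\ell\geq2$, the operator $\mathbb L:H^{\ell+2}\to H^{\ell-2}$ has kernel $\sV$ and range $\sV^\perp$.
\item[(b)] $\fh=\fa\oplus\fk\oplus J\fk$, and $\fa$ acts trivially on $H^1(X,T_X)$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $\mathbb L$ differs from $\frac12\Delta_0^2$ by a compact operator, so it is Fredholm of index zero. Pulling back by the flow of $-\nabla_0\varphi_0$ turns the variation into
$$\big(-\Lie_{\nabla_0\varphi_0}J,\ (\nabla_i\varphi_i-\nabla_0\varphi_0)_i\big)=\bI\bP\varphi.$$
This does not affect $\delta S^c$, since $S^c$ is constant. By \eqref{mm},
$$\int f_0\,\mathbb L\varphi_0\,dv=\langle\bP f,\bP\varphi\rangle,$$
where we choose the $f_i$ to solve $\Delta_if_i=\Delta_0f_0$. So $\mathbb L$ is symmetric. If $\mathbb L\varphi_0=0$, then $\Lie_{\Xi_0\varphi_0}J=0$, that is, $\varphi_0\in\sV$.

If $Y\in\fh$, then $\Lie_Y\omega_i=dd^c\varphi_i$ for some functions $\varphi_i$. These solve the linearised equations, because the flow of $Y$ takes solutions to solutions. So $\mathbb L\varphi_0=0$. Taking $Y\in J\fk$ shows that $\sV\subset\ker\mathbb L$, which proves (a).

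For general $Y\in\fh$ we get $\xi=\Xi_0\varphi_0\in\fk$ and $Y+J\xi\in\hat\fk$. Thus $\fh=\hat\fk+J\fk$. For $Y\in\hat\fk$ write $JY=Y'+J\xi$ with $Y'\in\hat\fk$ and $\xi\in\fk$. Then $Y-\xi\in\fa$, so $\fh=\fa+\fk+J\fk$. The sum is direct, because $J\xi$ preserves $\omega_0$ only if $\xi\in\fk$ is zero.

The action of $\fh$ on $H^1(X,T_X)$ is complex linear, and $\hat\fk$ acts by skew-Hermitian operators. An element of $\fa$ therefore acts by an operator which is both Hermitian and skew-Hermitian.
\end{proof}

\section{Futaki invariants and smooth test configurations}\label{sec:fut}

Write $dv_i=\omega_i^n/V_i$. Suppose that a compact connected group preserves symplectic forms $\omega_i\in\alpha_i$ and an almost complex structure $J$ compatible with $\omega_0$. Suppose also that each generator $\xi$ has an $\omega_i$-Hamiltonian $h_i$, normalised by $\int h_i\,dv_i=0$. The coupled Futaki invariant of \cite{DP}, and the norm of $\xi$, are
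\begin{equation}\label{fut}
\begin{gathered}
\Fut(\xi)=\int_Mh_0(S^c-\hat S)\,dv_0+\sum_{i=1}^mt_i\int_Mh_i\,(dv_i-dv_0),\\
\|\xi\|^2=\int_Mh_0^2\,dv_0.
\end{gathered}
\end{equation}

\begin{lem}\label{top}
$\Fut$ is given by formula \eqref{theta}, and $\|\xi\|^2=\binom{n+2}{2}^{-1}V_0^{-1}\int_M\hat\alpha_0^{n+2}(\xi)$. Both depend only on the action, on $(\alpha,t)$, and on the equivariant homotopy class of $J$.
\end{lem}

\begin{proof}
Use the Cartan model with differential $d+\iota_\xi$. Then $\hat\alpha_i$ is represented by $\omega_i+h_i$. The class $\hat c$ is represented by $\rho+h_\rho$, where $h_\rho$ is a constant multiple of the complex trace of $\nabla^{\rm Ch}_\xi-\Lie_\xi$ and $\nabla^{\rm Ch}$ is the Chern connection. This endomorphism is the $J$-linear part of the Levi-Civita derivative $\nabla\xi$. As $\xi$ is Killing and $\omega_0$ is co-closed, $h_\rho$ is a multiple of $\mathrm{div}(J\xi)$ and has mean zero. Expanding the products gives both formulae.
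\end{proof}

For $\xi\in\fk$ and $\alpha$ near $\alpha^\circ$, we use the second formula to define $\|\xi\|$. The norm of a one-parameter subgroup of $G$ is defined by conjugating it so that $S^1$ maps into $K$, and taking the norm of the generator.

\begin{defn}\label{def:tc}
A \emph{smooth test configuration} for $(X,\alpha,t)$ consists of the following data:
\begin{enumerate}
\item a proper holomorphic submersion $\sX\to\DD$ onto a disc, with a holomorphic $S^1$-action covering the rotation, whose generator we call $\xi$;
\item invariant closed real $(1,1)$-forms $\Omega_0,\dots,\Omega_m$ on $\sX$, positive on the fibres, and functions $H_i$ with $\iota_\xi\Omega_i=-dH_i$;
\item an isomorphism $X\cong\sX_{z_0}$ for some $z_0\neq0$, under which $[\Omega_i]$ restricts to $\alpha_i$.
\end{enumerate}
We set $\DF(\sX)=\Fut(\xi)$ and $\|\sX\|=\|\xi\|$, both computed on $\sX_0$. We call $\sX$ a \emph{product} if near $0$ it is equivariantly isomorphic to $\sX_0\times\DD$. The tuple is \emph{K-semistable} if $\DF\geq0$ always holds, and \emph{K-polystable} if in addition equality occurs only for products.
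\end{defn}

The flow $\Phi_s$ of $J\xi$ maps $X$ biholomorphically to $\sX_{e^{-s}z_0}$, so all non-central fibres are isomorphic to $X$.

\begin{rem}
If $\alpha_i=2\pi c_1(L_i)$, these are test configurations in the sense of \cite{DP}. Indeed $\Omega_i$ is then the curvature of a Hermitian holomorphic line bundle on $\sX$. After twisting by a flat bundle, it restricts to $L_i$ on $X$. Normalising $H_i$ to vanish at a fixed point lifts the circle action, and the family extends over $\mathbb P^1$ by gluing in a trivial one. So Theorem \ref{main} contains \cite[Theorem 2]{DP}.
\end{rem}

Fix reference metrics $\omega_i$, and write $\omega_{i,\varphi}=\omega_i+dd^c\varphi_i$. The coupled K-energy $\sM$ is determined by $\sM(0)=0$ and
\begin{equation}\label{dM}
d\sM(\dot\varphi)=-\int\dot\varphi_0(S^c-\hat S)\,dv_0+\sum t_i\int\dot\varphi_i\,(dv_0-dv_i),
\end{equation}
where the right side is evaluated at $\omega_{i,\varphi}$. Explicitly, $\sM=\mathcal K(\varphi_0)+\sum t_i\mathcal F_i$, where $\mathcal K$ is the Mabuchi functional and
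$$\mathcal F_i=\frac1{V_0}\Big[\sum_{j=0}^{n-1}\int\varphi_0\,\omega_i\wedge\omega_{0,\varphi}^j\wedge\omega_0^{n-1-j}+\int\varphi_i\,\omega_{0,\varphi}^n\Big]-c_i\mathcal E_0(\varphi_0)-\mathcal E_i(\varphi_i).$$
Here $d\mathcal E_i(\dot\varphi_i)=\int\dot\varphi_i\,dv_i$, and $c_i$ is the mean of $\tr_{\omega_0}\omega_i$.

Given a smooth test configuration, normalise each $H_i$ to have mean zero on $\sX_0$. Then $\Phi_s^*\Omega_i=\omega_i+dd^c\varphi_{i,s}$ with $\dot\varphi_{i,s}=-\Phi_s^*H_i$. By \eqref{dM}, $\frac d{ds}\sM(\varphi_s)$ is the integral \eqref{fut} taken over $\sX_z$, where $z=e^{-s}z_0$. That integral is a smooth function of $z\in\DD$, so
\begin{equation}\label{slope}
\sM(\varphi_s)=s\,\DF(\sX)+O(1).
\end{equation}

The next argument is that of Chen \cite{Ch2}. The convexity used in it is also proved in \cite{FS1}.

\begin{prop}\label{lower}
If $\omega$ satisfies \eqref{vol}, then $\DF(\sX)\geq-\|\sX\|\,\sC(\omega)$ for every smooth test configuration.
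\end{prop}

\begin{proof}
Take $\omega$ as reference. Join $0$ to given K\"ahler potentials $\varphi_i$ by the weak geodesics $u_{i,\tau}$, $0\leq\tau\leq1$, of \cite{Ch1}. They have bounded Laplacian, and so are $C^1$ up to the boundary.

By \cite[Theorem 1.1 and Lemma 3.5]{BB}, $\mathcal K$ is convex along $u_0$, and its right derivative at $0$ is at least $d\mathcal K(\dot u_0)$. The $\mathcal E_i$ are affine. The complex Hessian in $\tau$ of the bracket in $\mathcal F_i$ is the fibre integral of
$$(\omega_0+dd^cu_0)^n\wedge(\omega_i+dd^cu_i)\geq0.$$
So $\mathcal F_i$ is convex. Its right derivative at $0$ is $d\mathcal F_i(\dot u)$, because $u_{i,\tau}/\tau\to\dot u_i$ uniformly and the mixed Monge-Amp\`ere measures converge weakly. Using \eqref{vol} and \eqref{dM}, we get
$$\sM(\varphi)\geq-\int\dot u_0(S^c-\hat S)\,dv_0\geq-\sC(\omega)\,\|\dot u_0\|_{L^2}.$$
By \cite{Ch1}, $\|\dot u_0\|_{L^2}$ is at most the $L^2$ length of any smooth path from $0$ to $\varphi_0$. For $\varphi=\varphi_s$ it is therefore at most $s\|\sX\|+o(s)$. Now use \eqref{slope}.
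\end{proof}

We now quote the theorem of Futaki and Shi \cite[Theorem 1]{FS2}, which for $m=0$ is due to Berman, Darvas and Lu \cite{BDL}. \emph{If the reference metrics are coupled cscK, then there are $\delta,C>0$ such that, for all tuples of K\"ahler potentials,}
\begin{equation}\label{coercive}
\sM(\varphi)\geq\delta\inf_{g\in\mathrm{Aut}_0(X)}I(g^*\omega_{0,\varphi})-C.
\end{equation}
Here $I(\omega_0+dd^c\psi)=V_0^{-1}\int\psi\,(\omega_0^n-(\omega_0+dd^c\psi)^n)$. Their statement has $t_i=1$, and has the sum over $i$ of Aubin's non-negative $J$-functionals in place of $I$. The form \eqref{coercive} follows by rescaling, discarding the indices with $t_i=0$, and using $I\leq(n+1)J$.

\begin{prop}\label{necessary}
A K\"ahler tuple which admits coupled cscK metrics is K-polystable.
\end{prop}

\begin{proof}
By Proposition \ref{lower} we have $\DF(\sX)\geq0$. Suppose that $\DF(\sX)=0$, and take the solution as reference. By \eqref{slope} and \eqref{coercive}, there are $g_s\in\mathrm{Aut}_0(X)$ such that $I$ is bounded on the metrics
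$$\omega_s':=(\Phi_sg_s)^*\Omega_0=\omega_0+dd^c\psi_s.$$
These metrics are isometric to fibres of $\sX$ near $\sX_0$. So they have uniformly bounded curvature, and their Green functions are uniformly bounded below. Green's formula for $\omega_0$ and for $\omega'_s$ gives
$$\sup\psi_s\leq\frac1{V_0}\int\psi_s\,\omega_0^n+C,\qquad\inf\psi_s\geq\frac1{V_0}\int\psi_s\,(\omega_s')^n-C.$$
Hence $\psi_s$ has bounded oscillation.

The Chern-Lu inequality gives $\Delta_{\omega_s'}\log\tr_{\omega_s'}\omega_0\geq-C-C\tr_{\omega_s'}\omega_0$. Applying the maximum principle to $\log\tr_{\omega'_s}\omega_0-(C+1)\psi_s$ bounds $\tr_{\omega_s'}\omega_0$. Exchanging the two metrics bounds $\tr_{\omega_0}\omega_s'$. So the biholomorphisms $\Phi_sg_s:X\to\sX_{e^{-s}z_0}$ are uniformly bi-Lipschitz, and a subsequence converges to a biholomorphism $X\to\sX_0$.

All the fibres are now isomorphic, and the family is locally trivial by \cite{FG}. The isomorphisms $\sX_0\to\sX_z$ thus form a holomorphic principal bundle over $\DD$. The circle acts on it by conjugation, fixing the identity map of $\sX_0$. Linearising the action at this fixed point gives an invariant local holomorphic section, which is an equivariant trivialisation of $\sX$.
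\end{proof}

\section{Perturbing the complex structure and the classes}\label{sec:pert}

We return to the setting of Theorem \ref{main}, and write $p=(\alpha,t)$ and $p^\circ=(\alpha^\circ,t^\circ)$. Reduction to a finite-dimensional moment map is the strategy of \cite{Sz,Br}, followed in \cite{DP,Ortu,ST}. Here it has the following steps.
\begin{enumerate}
\item We show that the Kuranishi family detects isomorphisms along $G$-orbits.
\item We choose closed forms in the classes $\alpha_i$, smoothly in \emph{all} $(b,p)$, which have type $(1,1)$ whenever that is possible. This replaces the vanishing hypotheses of \cite{ST}.
\item We solve the equations modulo $\fk$, and only then apply Moser's lemma. This gives a moment map $\mu_p$ on a neighbourhood of $0$ in $E$, with $\mu_p(0)=\theta_p$.
\item The associated $2$-form need not be K\"ahler. We show that it is close to a constant K\"ahler form in the directions of the orbits.
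\item The degree argument of the appendix then finds the zeros of $\mu_p$, uniformly up to the walls.
\end{enumerate}

Write $E=E^K\oplus W$, where $W$ is the sum of the non-trivial irreducible summands. We often use the fact that an equivariant real-linear map from $W$ to a trivial representation is zero. We work on a set
$$B=\{u+w~|~u\in E^K,\ w\in W,\ |u|<r,\ |w|<r\}.$$
The norms are $K$-invariant and Hermitian. Any such norms will do for now, and the one on $W$ is fixed in Proposition \ref{positive}. We shrink $r$ and the neighbourhood of $p^\circ$ as needed. Harmonic forms, adjoints and the Green operator $\mathsf G$ refer to $\omega_0^\circ$.

\subsection{The Kuranishi family}
Identify $E$ with the harmonic $T^{1,0}$-valued $(0,1)$-forms. Kuranishi \cite{Kur} constructs a holomorphic map $\phi(b)=b+O(|b|^2)$ into the smooth $T^{1,0}$-valued $(0,1)$-forms. The $(0,1)$ tangent bundle of $J_b$ is the graph of $\phi(b)$. Integrability of $J_b$ is a holomorphic condition on $b$. Every complex structure near $J$ is the pull-back of some $J_b$, with $b$ small, by a diffeomorphism near the identity.

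The map $\phi$ is the unique small solution of an equation built from the metric, so it is $\hat K$-equivariant (cf.\ \cite{Doan}). Thus $J_{kb}=k_*J_b$, and
\begin{equation}\label{dJ}
\partial_{\xi b}J_b=-\Lie_\xi J_b\quad(\xi\in\hat\fk),\qquad\partial_{iv}J_b=J_b\,\partial_vJ_b\quad(v\in E).
\end{equation}

\begin{lem}\label{orbits}
Let $b\in B$, with $J_b$ integrable.
\begin{enumerate}
\item[(a)] If $b'\in Gb\cap B$, then $J_{b'}$ is integrable, and $X_{b'}\cong X_b$ by a map isotopic to the identity.
\item[(b)] If $b'\in\overline{Gb}\cap B$ and $X_{b'}\cong X_b$, then $b'\in Gb$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $b'=e^{i\xi}b$ with $\xi\in\fk$. The path $b(s)=e^{is\xi}b$, $0\leq s\leq1$, stays in $B$ because $|e^{is\xi}w|^2$ is convex in $s$. The structure at $e^{z\xi}b$ is integrable for real $z$, and hence along the path by analytic continuation. By \eqref{dJ}, $\frac d{ds}J_{b(s)}=-\Lie_{J_{b(s)}\xi}J_{b(s)}$. The flow of $J_{b(s)}\xi$ gives the isomorphism.

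(b) Consider $T_b(Y,v)=\Lie_YJ_b+\partial_vJ_b$, defined on pairs consisting of an $H^1$ vector field $Y$ and $v\in E$, with values in $L^2$. The operator $T_0$ has closed range and kernel $\fh\oplus0$. So $\dim\ker T_b\leq\dim\fh$ for small $b$. By \eqref{dJ} and Proposition \ref{linear}(b), $\ker T_b$ contains the elements
$$\big(a+\xi+J_b\eta,\ (\xi+i\eta)b\big),\qquad a\in\fa,\quad\xi,\eta\in\fk.$$
For small $b$ these form a space of dimension $\dim\fh$, so they make up the whole kernel. Setting $v=0$ gives
$$\dim_\RR H^0(X_b,T_{X_b})=\dim_\RR\fa+\dim_\RR G_b.$$
The same holds for $b'$. If $b'\in\overline{Gb}\setminus Gb$, then $\dim G_{b'}>\dim G_b$, so $X_{b'}\not\cong X_b$.
\end{proof}

\subsection{Closed forms along the family}
Fix a Sobolev index $\ell\geq n+10$. For a real $2$-form $\gamma$, define a $(0,2)$-form on $X$ by
$$(Q_b\gamma)(Z,Z')=\gamma\big(Z+\phi(b)Z,\ Z'+\phi(b)Z'\big),\qquad Z,Z'\in T^{0,1}X.$$
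Then $\gamma$ has type $(1,1)$ for $J_b$ exactly when $Q_b\gamma=0$.

\begin{lem}\label{forms}
There are closed real $2$-forms $\gamma_i(b,\alpha)\in\alpha_i$ of class $H^\ell$, smooth in $(b,\alpha)$ and $K$-equivariant in $b$, with $\gamma_i(0,\alpha^\circ)=\omega_i^\circ$ and the following properties.
\begin{enumerate}
\item[(a)] If $J_b$ is integrable and $\alpha_i$ contains a smooth closed real $(1,1)$-form $\gamma'$ on $X_b$, then $\gamma_i=\gamma'+dd^c_bf$ for some $f$. In particular $Q_b\gamma_i=0$.
\item[(b)] At $(0,\alpha^\circ)$, we have $\partial_v(Q_b\gamma_i)=0$ for all $v\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of $\dbar^*$-exact $(0,1)$-forms of class $H^{\ell+1}$. Let $\Pi$ be the $L^2$ projection onto the $\dbar$-exact $(0,2)$-forms. The real-linear map
\begin{equation}\label{invert}
\mathcal A\ni a\longmapsto\Pi Q_b\,d(a+\bar a)
\end{equation}
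equals $\dbar$ when $b=0$. So for small $b$ it is an isomorphism onto the $\dbar$-exact forms of class $H^\ell$. Let $\beta_i$ be the harmonic representative of $\alpha_i-\alpha_i^\circ$, which is $K$-invariant. Define
$$\gamma_i=\omega_i^\circ+\beta_i+d(a+\bar a),$$
where $a\in\mathcal A$ is the unique element for which $\Pi Q_b\gamma_i=0$.

(a) Every real $1$-form of class $H^{\ell+1}$ can be written as
$$a'+\bar a'+df'+d^c_bf+\eta,$$
with $a'\in\mathcal A$, with $f,f'$ real functions of mean zero, and with $\eta$ harmonic. Indeed, for $b=0$ the map taking $(a',f',f,\eta)$ to this sum is an isomorphism by Hodge theory, and this is an open condition. Therefore
$$\gamma_i-\gamma'=d(a'+\bar a')+dd^c_bf.$$
Since $J_b$ is integrable, $Q_bdd^c_bf=0$. Applying $\Pi Q_b$ shows that $a'$ is in the kernel of \eqref{invert}, so $a'=0$.

(b) The derivative is $v\lrcorner\,\omega_i^\circ+\dbar\dot a$, where $(v\lrcorner\,\omega)(Z,Z')=\omega(vZ,Z')+\omega(Z,vZ')$. It is $\dbar$-closed and is killed by $\Pi$, so it is harmonic. It is an equivariant linear function of $v$, and $K$ acts trivially on harmonic forms. Hence it vanishes on $W$.
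\end{proof}

Let $Z_p$ be the closed subset of $B$ where $J_b$ is integrable and $Q_b\gamma_i=0$ for all $i$. Dolbeault cohomology can be computed with Sobolev forms. So by Lemma \ref{forms}(a), $Z_p$ is exactly the set where $J_b$ is integrable and all the $\alpha_i$ have type $(1,1)$. By Lemma \ref{orbits}(a),
\begin{equation}\label{closure}
b\in Z_p\ \Longrightarrow\ \overline{Gb}\cap B\subset Z_p.
\end{equation}

\subsection{The finite-dimensional moment map}
Consider the closed forms $\omega_i=\gamma_i(b,\alpha)+dd^c_b\varphi_i$, with $\varphi_i$ small in $H^{\ell+2}$. Let $\tilde J$ be the $\omega_0$-compatible almost complex structure obtained by polar decomposition of $\omega_0$ with respect to the symmetric part of $\omega_0(\cdot,J_b\cdot)$. It is a smooth pointwise function of $(\omega_0,J_b)$, and equals $J_b$ when $J_b$ is compatible with $\omega_0$. We compute $S^c$ using $\tilde J$. For $\eta\in\fk$ put
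$$h_\eta(\omega_0)=-\mathsf G\,d^*(\iota_\eta\omega_0).$$
This is a Hamiltonian for $\eta$ whenever $\eta$ preserves $\omega_0$, because $\alpha_0$ has an equivariant lift.

We solve the system
\begin{equation}\label{LS}
\frac{\omega_i^n}{V_i}=\frac{\omega_0^n}{V_0}\quad(1\leq i\leq m),\qquad S^c=h_\eta(\omega_0)+c.
\end{equation}
The unknowns are $\varphi_0\in\sV^\perp$, functions $\varphi_1,\dots,\varphi_m$ of mean zero, $\eta\in\fk$ and $c\in\RR$. The first $m$ equations take values in the top-degree $H^\ell$ forms of integral zero, and the last in $H^{\ell-2}$. At $(0,p^\circ)$ there is the solution $(\varphi,\eta,c)=(0,0,\hat S)$. After eliminating $\dot\varphi_1,\dots,\dot\varphi_m$, the linearisation there is
$$-\mathbb L\dot\varphi_0-h_{\dot\eta}(\omega_0^\circ)-\dot c,$$
which is an isomorphism by Proposition \ref{linear}(a). The implicit function theorem gives a solution depending smoothly on $(b,p)$, and it is $K$-equivariant by uniqueness. We denote it by $\omega_i(b,p)$ and $\eta(b,p)$.

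If $b\in Z_p$, then $\tilde J=J_b$ and the $\omega_i(b,p)$ are K\"ahler forms on $X_b$. They are in fact smooth. To see this, suppose that they lie in $H^k$ with $k\geq\ell$. The last equation in \eqref{LS} is a second order elliptic equation for the logarithm of the volume density, and puts it in $H^{k+1}$. Regularity for the Monge-Amp\`ere equation then puts every $\omega_i$ in $H^{k+1}$.

The form $\sigma_p=\omega_0(0,p)$ is $K$-invariant. Let $dv_p$ be its normalised volume form, and let $h_{p,\xi}$ be the Hamiltonian of $\xi\in\fk$ with mean zero. Apply Moser's lemma to the path $s\mapsto\omega_0(sb,p)$, using the primitives given by $d^*\mathsf G$. We obtain diffeomorphisms $F_{b,p}$ with
$$F_{b,p}^*\,\omega_0(b,p)=\sigma_p,\qquad F_{0,p}=\mathrm{id},\qquad F_{kb,p}=kF_{b,p}k^{-1}.$$
Thus
$$\Psi_p(b)=F_{b,p}^*(\tilde J,\omega_1,\dots,\omega_m)$$
is an equivariant map from $B$ to the space $\sN$ associated with $\sigma_p$. These tensors are of class $C^6$ jointly in $b$, $p$ and the point of $M$, which is enough for Proposition \ref{moment}. Define
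$$\mu_p(b)(\xi)=\int_Mh_{p,\xi}\,S^c(\Psi_p(b))\,dv_p,\qquad\Omega_p=\Psi_p^*\Omega.$$
The form $\Omega_p$ is continuous in $(b,p)$, and $\mu_p:B\to\fk^*$ is equivariant. The derivative of $\Psi_p$ in the direction $\xi b$ is $-\bP(h_{p,\xi},0,\dots,0)$, and this pair is exact. So \eqref{mm} and Lemma \ref{top} give
\begin{equation}\label{mmfinite}
\partial_v\mu_p(b)(\xi)=\Omega_p(\xi b,v),\qquad\mu_p(u)=\theta_p\quad(u\in E^K\cap B).
\end{equation}
We give $\fk$ the inner product $\langle\xi,\xi'\rangle_p=\int h_{p,\xi}h_{p,\xi'}\,dv_p$. By Lemma \ref{top}, its norm is $\|\cdot\|$.

\begin{lem}\label{critical}
Let $b\in Z_p$ and $\zeta\in\fk$. Suppose that $\zeta b=0$ and $\mu_p(b)=\langle\cdot,\zeta\rangle_p$. Then the metrics $\omega_i(b,p)$ are coupled extremal, with $\sC=\|\zeta\|$. If $\mu_p(b)=0$, they are coupled cscK.
\end{lem}

\begin{proof}
Put $N(\xi,\eta)=\int h_{p,\xi}\,F_{b,p}^*h_\eta(\omega_0(b,p))\,dv_p$. This bilinear form is an inner product at $(0,p^\circ)$, so it is non-degenerate nearby. By \eqref{LS}, $\mu_p(b)=N(\cdot,\eta(b,p))$.

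Since $\zeta b=0$, the flow of $\zeta$ preserves $J_b$ and $\omega_0(b,p)$, and commutes with $F_{b,p}$. Hence $F_{b,p}^*h_\zeta(\omega_0)-h_{p,\zeta}$ is constant, and $N(\cdot,\zeta)=\langle\cdot,\zeta\rangle_p$. It follows that $\eta(b,p)=\zeta$. So $S^c-\hat S$ is the normalised Hamiltonian of the holomorphic field $\zeta$. The last statement is the case $\zeta=0$.
\end{proof}

\begin{prop}\label{positive}
At $b=0$, the restriction of $\Omega_{p^\circ}$ to $W$ is the K\"ahler form of a $K$-invariant Hermitian inner product.
\end{prop}

\begin{proof}
We work at $(0,p^\circ)$ and drop the superscript $\circ$. Let $v\in W$, and put $A_v=\partial_vJ_b$ and $\dot\omega_i=\partial_v\omega_i(b,p)$. Define vector fields $Z_i(v)$ by $\iota_{Z_i}\omega_i=-d^*\mathsf G\dot\omega_i$. Then $\dot\omega_i=-\Lie_{Z_i}\omega_i$ and $\partial_vF_{b,p}=Z_0$.

The potentials contribute only terms $dd^c\dot\varphi_i$ to $\dot\omega_i$. So Lemma \ref{forms}(b) says that $J_b$ stays compatible with each $\omega_i$ to first order. Hence $\partial_v\tilde J=A_v$, and
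\begin{equation}\label{compat}
\dbar(\iota_{Z_i}\omega_i)^{0,1}=v\lrcorner\,\omega_i.
\end{equation}
The derivative of $\Psi_p$ in the direction $v$ is therefore represented by
$$Dv=\big(A_v+\Lie_{Z_0}J,\ (Z_0-Z_i)_i\big)\in\mathbb H.$$
This representative is exact, because $v\mapsto[\iota_{Z_0-Z_i}dv]\in H^{2n-1}(M)$ is equivariant and so vanishes on $W$.

Let $\mathcal P$ be the closure in $\mathbb H$ of the image of $\bP$. By \eqref{iso}, $\mathcal P\perp\bI\mathcal P$. We claim that
\begin{equation}\label{claims}
Dv\perp\bI\mathcal P,\qquad D(iv)-\bI Dv\in\mathcal P\oplus\bI\mathcal P.
\end{equation}

By \eqref{LS}, the variation of $S^c$ along $v$ lies in $\sV$. It is orthogonal to the constants since $\hat S$ is fixed, and to every $h_{p,\xi}$ by \eqref{mmfinite} at $b=0$. So it vanishes, and \eqref{mm} gives the first claim.

For the second, put $U_i=Z_i(iv)-JZ_i(v)$. The right side of \eqref{compat} is complex linear in $v$, so $(\iota_{U_i}\omega_i)^{0,1}$ is $\dbar$-closed. Its class in $H^{0,1}(X)$ is an equivariant real-linear function of $v\in W$, hence zero. Thus $U_i=\Xi_if_i+J\Xi_if_i'$ for some real functions $f_i,f_i'$. Since $A_{iv}=JA_v$, we get
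$$D(iv)-\bI Dv=\big(\Lie_{U_0}J,\ (U_0-U_i)_i\big)=\bP f+\bI\bP f'.$$

Let $D'v$ be the orthogonal projection of $Dv$ onto $(\mathcal P\oplus\bI\mathcal P)^\perp$. By \eqref{claims}, $D'$ is complex linear and $Dv-D'v\in\mathcal P$. Consequently
$$\Omega(Dv,Dv')=\Omega(D'v,D'v').$$
The first component of $D'v$ differs from $A_v$ by a limit of tensors $\Lie_ZJ$. These are orthogonal to $A_v$, because $v$ is harmonic. So $D'$ is injective, and $\|D'v\|$ is the required Hermitian norm.
\end{proof}

From now on $W$ carries this norm.

\subsection{Test configurations from one-parameter subgroups}

\begin{lem}\label{tc}
Let $b\in Z_p$. Let $\lambda$ be a one-parameter subgroup with $\lambda(S^1)\subset K$, such that $b_0=\lim_{z\to0}\lambda(z)b$ exists. Then $(X_b,\alpha,t)$ has a smooth test configuration with central fibre $X_{b_0}$, with $\DF=\theta_p(\lambda)$ and with norm $\|\lambda\|$.
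\end{lem}

\begin{proof}
The map $z\mapsto\lambda(z)b$ extends holomorphically over $0$. Only non-negative weights occur in $b$, so it takes the unit disc into $B$, and hence into $Z_p$ by \eqref{closure}. Give $\sX=M\times\DD$ the integrable structure $J_{\lambda(z)b}\oplus i$. The circle acts holomorphically by $\tau\cdot(x,z)=(\lambda(\tau)x,\tau z)$.

The fibres of $\pi:\sX\to\DD$ are K\"ahler, so their Hodge numbers are constant. By Grauert's theorem, $R^2\pi_*\mathcal O$ is locally free and commutes with base change. Since $\DD$ is Stein, $H^2(\sX,\mathcal O)=H^0(\DD,R^2\pi_*\mathcal O)$. The image of $\alpha_i$ in this group vanishes on every fibre, and is therefore zero. So $\alpha_i$ is represented on $\sX$ by a closed real $(1,1)$-form $\Omega_i$.

Adding $dd^c$ of a function, we make $\Omega_i$ positive on $\sX_0$. We then average over the circle and shrink the disc. The closed form $\iota_\xi\Omega_i$ is exact on $\sX_0$, because $\alpha_i$ has an equivariant lift, and hence it is exact on $\sX$. Lemma \ref{orbits}(a) identifies the non-central fibres with $(X_b,\alpha)$.

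Finally, the segment from $0$ to $b_0$ gives an $S^1$-equivariant homotopy from $J$ to $J_{b_0}$. So Lemma \ref{top} computes $\DF$ and the norm.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unstable}]
Let $\epsilon_0$ and $C_0$ be the constants of Proposition \ref{degree} for $W$. By Proposition \ref{positive} and continuity, we can choose $r$ and $U$ so that on $B$ the form $\Omega_p|_W$ is within $\epsilon_0$ of the K\"ahler form of $W$. Since $\theta_{p^\circ}=0$, we can then shrink $U$ and choose $B_0\subset B$ so that
$$\|\theta_p\|+|w|^2<r^2/C_0\qquad\text{for all }p\in U,\ b=u+w\in B_0.$$
By \eqref{mmfinite}, Proposition \ref{degree} applies to the map $w'\mapsto\mu_p(u+w')$. The group $G$ fixes $u$, so $b$ and $w$ have the same stability properties.

Let $b\in B_0\cap Z_p$. We have already seen that the $\alpha_i$ are K\"ahler on $X_b$.

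(i)$\Rightarrow$(ii). This is Proposition \ref{necessary}.

(ii)$\Rightarrow$(iii). As recalled in the appendix, it is enough to test subgroups with $\lambda(S^1)\subset K$. If the limit $b_0$ exists, then Lemma \ref{tc} gives $\theta_p(\lambda)\geq0$. If equality holds, then the test configuration is a product, so $X_{b_0}\cong X_b$. Lemma \ref{orbits}(b) then gives $b_0\in Gb$.

(iii)$\Rightarrow$(i). Proposition \ref{degree}(a) gives $b'\in Gb\cap B$ with $\mu_p(b')=0$. By \eqref{closure} and Lemma \ref{critical}, $(X_{b'},\alpha,t)$ has coupled cscK metrics. By Lemma \ref{orbits}(a), so does $(X_b,\alpha,t)$.

The last sentence of Theorem \ref{main} follows from the completeness of the Kuranishi family.

For Theorem \ref{unstable}, let $\kappa$ be the last of the three quantities in the statement. Proposition \ref{degree}(b), together with \eqref{closure} and Lemma \ref{critical}, gives $b_1\in\overline{Gb}\cap B$ such that $\omega(b_1,p)$ is coupled extremal with $\sC\leq\kappa$. Choose $b_j\in Gb\cap B$ converging to $b_1$. By Lemma \ref{orbits}(a), the $\omega(b_j,p)$ may be regarded as metrics on $(X_b,\alpha)$ satisfying \eqref{vol}. Using Lemma \ref{tc} and Proposition \ref{lower}, we obtain
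$$\inf\sC\leq\lim_j\sC(\omega(b_j,p))=\sC(\omega(b_1,p))\leq\kappa\leq\sup_\sX\Big(\frac{-\DF(\sX)}{\|\sX\|}\Big)_+\leq\inf\sC.$$
So equality holds throughout. Configurations of norm zero have $\DF=0$, so the statement about semistability is the case $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{walls}]
Fix a maximal torus of $K$, with Lie algebra $\ft$. For $b\in E$, let $C(b)$ be the set of $\xi\in\ft$ for which $e^{is\xi}b$ converges as $s\to+\infty$. This is a rational polyhedral cone determined by the weights occurring in $b$, so only finitely many cones arise. Choose integral vectors $\xi_1,\dots,\xi_N$ such that each cone is generated by some of them.

Every one-parameter subgroup is conjugate into the complexified torus. So $b$ is $\theta$-polystable exactly when two conditions hold for all $g\in G$. First, $\theta\geq0$ on $C(gb)$. Second, each integral point of $C(gb)\cap\ker\theta$ takes $gb$ to a limit in $Gb$. The signs of the numbers $\theta(\xi_j)$ decide the first condition, and when it holds they determine the face $C(gb)\cap\ker\theta$. The functions $\theta_{\alpha,t}(\xi_j)$ therefore have the required property.
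\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
Suppose that there is a sequence of counterexamples $(X^k,\omega^k,t^k)$ with $\sC(\omega^k)\to0$. By Cheeger's lemma, the injectivity radii of the $\omega_0^k$ are bounded below. Run the K\"ahler-Ricci flow from $\omega_0^k$ for a fixed short time. By Shi's estimates \cite{Shi}, the resulting metrics $\tilde\omega^k$ are uniformly equivalent to $\omega_0^k$, all derivatives of their curvature are bounded, and $\tilde\nabla\omega_0^k$ is bounded.

Pass to a subsequence and apply diffeomorphisms. We may then assume that $(J^k,\tilde\omega^k)\to(J,\tilde\omega)$ smoothly on a fixed manifold, and that $t^k\to t$. We may also assume that $\omega_0^k$ converges uniformly to a Lipschitz form $\omega_0$, and that $\omega_i^k\to\omega_i$ weakly-$*$ in $L^\infty$.

Wedge products of bounded closed forms are weakly continuous, so the limit satisfies \eqref{vol} almost everywhere. Put $F=\log(\omega_0^n/\tilde\omega^n)$, a Lipschitz function. The Ricci forms of the $\omega_0^k$ are bounded and converge weakly to $\rho(\tilde\omega)-\frac12dd^cF$. So \eqref{scal} also holds almost everywhere.

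Local potentials of the $\omega_i$ have bounded Laplacian and positive Lipschitz Monge-Amp\`ere density. By \cite{Wang}, they are therefore of class $C^{2,\gamma}$ for some $\gamma>0$. Now \eqref{scal} gives $F\in C^{2,\gamma}$, and alternating between \eqref{vol} and \eqref{scal} shows that the limit is smooth. It is thus a coupled cscK tuple. Theorem \ref{main} then applies to $(X^k,[\omega^k],t^k)$ for large $k$, which is a contradiction.
\end{proof}

\appendix
\section{Zeros of almost linear moment maps}

Let a compact connected group $K$ act unitarily on a Hermitian vector space $W$, and put $G=K^\CC$. Let $\Omega^0$ be the K\"ahler form of $W$, so that $\Omega^0(v,iv)=|v|^2$. Fix an invariant inner product on $\fk$, and use it to identify $\fk$ with $\fk^*$.

A one-parameter subgroup $\lambda$ with $\lambda(S^1)\subset K$ has an integral generator $\xi\in\fk$, and $\lambda(e^{-s})=e^{is\xi}$. Since $G=KP$ for every parabolic subgroup $P$, any one-parameter subgroup is conjugate to one of this kind by an element of its own parabolic subgroup. Such a conjugation does not affect the existence of $\lim_{z\to0}\lambda(z)w$, nor the orbit of the limit. So it is enough to test these subgroups. For $\theta\in(\fk^*)^K$ and $w\in W$, put
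$$\kappa(w)=\sup\big\{(-\theta(\lambda)/\|\lambda\|)_+~\big|~\lambda\text{ is non-trivial and }\lim_{z\to0}\lambda(z)w\text{ exists}\big\}\leq\|\theta\|.$$

For the linear moment map and rational $\theta$, part (a) below is the theorem of Kempf-Ness and King \cite{KN,King}. See \cite{Mun} for a general K\"ahler version. Here $\Omega$ need not have type $(1,1)$, and the constants are independent of $\theta$.

\begin{prop}\label{degree}
There are $\epsilon_0,C_0>0$ with the following property. Let $\mu:\{|w|<r\}\to\fk^*$ be a $K$-equivariant $C^1$ map satisfying
$$\partial_v\mu(w)(\xi)=\Omega_w(\xi w,v),$$
where $\Omega$ is a continuous $2$-form with $|\Omega_w-\Omega^0|\leq\epsilon_0$ in operator norm. Put $\theta=\mu(0)$, and suppose that $\|\theta\|+|w|^2<r^2/C_0$.
\begin{enumerate}
\item[(a)] If $w$ is $\theta$-polystable, then $\mu$ vanishes at some point of $Gw$.
\item[(b)] There is $w_1\in\overline{Gw}$ with $|w_1|<r$, such that $\zeta=\mu(w_1)$ satisfies $\zeta w_1=0$ and $\|\zeta\|\leq\kappa(w)$.
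\end{enumerate}
The constants are uniform as the inner product on $\fk$ varies in a compact set.
\end{prop}

\begin{proof}
\emph{Extension to $W$.} Put $\mu^0(x)(\xi)=\frac12\Omega^0(\xi x,x)$ and $e=\mu-\theta-\mu^0$. Integrating along the segment from $0$ to $x$ gives
$$|e(x)(\xi)|\leq\tfrac12\epsilon_0|\xi x||x|.$$
Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, with $|\chi'|\leq8$. Define on all of $W$ the equivariant map
$$\nu(x)=\theta+\mu^0(x)+\chi(|x|/r)\,e(x).$$
It agrees with $\mu$ for $|x|\leq r/2$, and
\begin{equation}\label{stab}
\nu(x)(\xi)=\theta(\xi)\qquad\text{whenever }\xi x=0.
\end{equation}
Take $\epsilon_0\leq1/10$. Along $x(s)=e^{is\xi}x$ we then have
\begin{equation}\label{mono}
\frac d{ds}\nu(x(s))(\xi)\geq(1-\epsilon_0-4\epsilon_0)|\xi x(s)|^2\geq\frac12|\xi x(s)|^2.
\end{equation}
As $s\to\infty$, either $x(s)$ converges to a point fixed by $\xi$, or $|\xi x(s)|\to\infty$. So $\nu(x(s))(\xi)$ is non-decreasing, with limit $\theta(\xi)$ in the first case and $+\infty$ in the second. Denote this limit by $\varpi(x,\xi)$.

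Monotonicity and compactness give the following fact.
\begin{enumerate}
\item[($*$)] Suppose that $\varpi(x,\xi)>c$ for all unit vectors $\xi$ in a subspace of $\fk$. Then there is $R>0$ such that $\nu(e^{iR\xi}x)(\xi)>c$ for all these $\xi$.
\end{enumerate}

\emph{An a priori bound.} Let $f_j$ be homogeneous generators of $\CC[W]^G$, of degrees $d_j>0$. By \cite{KN}, a zero of $\mu^0$ has closed orbit. So the only common zero of $\mu^0$ and the $f_j$ is the origin, and by homogeneity
$$|x|^2\leq C\Big(\|\mu^0(x)\|+\sum_j|f_j(x)|^{2/d_j}\Big).$$
The $f_j$ are constant on $\overline{Gw}$, and $\|\nu-\theta-\mu^0\|\leq C\epsilon_0|x|^2$. For $\epsilon_0$ small we deduce that
\begin{equation}\label{bound}
|x|^2\leq C_1\big(\|\nu(x)\|+\|\theta\|+|w|^2\big)\qquad\text{for }x\in\overline{Gw}.
\end{equation}
Take $C_0=8C_1$. Then any $x\in\overline{Gw}$ with $\|\nu(x)\|\leq\|\theta\|$ has $|x|<r/2$. It is therefore enough to prove (a) and (b) for $\nu$.

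\emph{Proof of (a).} Choose $x\in Gw$ such that a maximal torus of $G_x$ has the form $T^\CC$, with $T\subset K$. Let $\ft$ be the Lie algebra of $T$. Semistability shows that $\theta$ vanishes on $\ft$. Let $\fm$ be the orthogonal complement of $\ft$ in its centraliser in $\fk$. For $\xi\in\fm$ the point $e^{i\xi}x$ is fixed by $T$. By equivariance and \eqref{stab}, the map $\xi\mapsto\nu(e^{i\xi}x)$ therefore takes $\fm$ to $\fm$.

We claim that $\varpi(x,\xi)>0$ for all non-zero $\xi\in\fm$. If not, then $e^{is\xi}x$ converges and $\theta(\xi)\leq0$. Choose a maximal torus of $K$ whose Lie algebra contains $\ft$ and $\xi$. In this Lie algebra, the directions along which $x$ has a limit form a rational polyhedral cone, on which $\theta\geq0$. Its intersection with $\ker\theta$ is a face, so it is again rational, even if $\theta$ is not. This face contains $\xi\notin\ft$, and hence contains an integral vector $\xi'\notin\ft$. By polystability, the limit of $x$ along $\xi'$ lies in $Gx$. But this limit is fixed by $T$ and by $\xi'$, which contradicts the maximality of $T^\CC$.

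By ($*$), the map $\xi\mapsto\nu(e^{i\xi}x)$ points outwards along a large sphere in $\fm$. It has a zero by Brouwer's theorem. If $\fm=0$, then $x$ is already a zero.

\emph{Proof of (b).} Rational directions are dense in the cones used above. So $\varpi(w,\xi)\geq-\kappa(w)$ for all unit vectors $\xi\in\fk$. Let $\kappa'>\kappa(w)$. By ($*$), there is $R$ such that the map
$$\xi\longmapsto\nu(e^{i\xi}w)+\kappa'\xi/R$$
points outwards along the sphere $\|\xi\|=R$. It therefore has a zero inside the sphere, and there $\|\nu(e^{i\xi}w)\|\leq\kappa'$. Thus $\inf_{Gw}\|\nu\|\leq\kappa(w)$.

By \eqref{bound}, $\|\nu\|$ attains its minimum on $\overline{Gw}$ at some point $w_1$. Put $\zeta=\nu(w_1)$, so that $\|\zeta\|\leq\kappa(w)$. The derivative of $\frac12\|\nu(e^{is\zeta}w_1)\|^2$ at $s=0$ vanishes. By \eqref{mono} it is at least $\frac12|\zeta w_1|^2$, so $\zeta w_1=0$.
\end{proof}

\end{document}
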